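\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Uniqueness of Linear Equilibrium in the Hellwig and Kyle Markets with Heterogeneous Traders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies a market for a risky asset in which finitely many privately informed traders submit demand schedules and learn from the price. If traders take the price as given, as in Hellwig (1980), there is exactly one linear equilibrium, for arbitrary risk aversions and arbitrarily correlated Gaussian signals. If some or all traders have market power and signal errors are independent, as in Kyle (1989), there is at most one linear equilibrium, for arbitrary risk aversions and precisions. It exists if and only if there are at least three traders or at least one price-taker.
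\end{abstract}

\section*{Introduction}

When traders differ in what they know and in how much risk they can bear, do these primitives determine how much the price reveals? The two standard frameworks for this question are the competitive market of \citet{hellwig} and the double auction of \citet{kyle89}. For finitely many heterogeneous traders, Hellwig obtains a linear equilibrium from a fixed-point argument, and he characterizes it explicitly in the large-market limit. Kyle proves uniqueness among symmetric linear equilibria, when all informed traders are alike and all uninformed traders are alike. To my knowledge, uniqueness with general heterogeneous traders has remained open in both models. The gap matters for any question about the distribution of size or information across investors, because a comparison of two markets is ambiguous if each may have several equilibria.

The paper has three results. The first concerns price-takers. Theorem \ref{thm:hellwig} shows that Hellwig's market has exactly one linear equilibrium. Signals may be multidimensional and correlated in any way, and together they may even reveal the payoff. The result extends to the economy with information groups for which \citet{lou} prove existence. The second result adds market power. Theorem \ref{thm:existence} shows that, with risk-averse traders and the same general information, a linear equilibrium exists if and only if there are at least three traders or at least one price-taker. The third result is uniqueness with market power. Theorem \ref{thm:kyle} shows that, with Kyle's independent signal errors, the linear equilibrium is unique for all precisions, all risk aversions, and every division of the traders into strategic and price-taking. No symmetry or sign restriction is imposed on the schedules.

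The approach comes from \citet{bizzarri}, who proves uniqueness for competition in schedules in a production network without private information. He reduces each schedule to one number and takes logarithms. He then uses the fact that individual slopes add up to the market slope to show that cross effects are dominated by own effects. In his game this makes a potential strictly concave, and best replies are increasing. Learning from prices destroys the monotonicity: a trader who bids more aggressively adds both information and noise to the price, so her rivals may respond in either direction. I use neither monotonicity nor a potential. What carries over is the reduction to one number per trader, and the control of cross effects by adding-up.

For price-takers, the relevant identity says that the traders' informational advantages over the price, weighted by risk tolerance, sum to the weight that an uninformed observer puts on the order flow. It implies that the feedback through inference is at most half as strong as a degenerate equilibrium would require. With market power, the right number for each trader is the fraction of her precision that reaches the price. In the \emph{log-odds} of these fractions, the equilibrium conditions have a dominant diagonal.

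All results concern linear equilibria and a single risky asset. When market power and correlated errors are both present, I prove existence but not uniqueness.

\subsection*{Related literature}

The paper relates to work on noisy rational expectations, on competition in schedules, and on trading with market orders.

In the first line, following \citet{gs} and \citet{hellwig}, the closest paper is \citet{lou}. They allow multidimensional signals with general correlation across finitely many groups, and establish existence, regularity, and information aggregation as noise vanishes. \citet{carpio} prove existence with finitely many agents and several assets. My contribution is uniqueness for one asset. I maintain that traders have no private information about noise demand. With information of that kind, multiple linear equilibria are known to arise \citep{ganguli,mv11}.

In the second line, \citet{malamud} and \citet{bizzarri} allow rich heterogeneity, but nobody learns about payoffs from prices. With such learning, uniqueness results rely on symmetry or on a small number of types. This is so in \citet{kyle89} and, in models without noise traders, in \citet{vives}, \citet{rw} and the two-group auction of \citet{mv21}. \citet{ar} treat one strategic insider facing uninformed price-takers, where the equilibrium is the positive root of a cubic. \citet{kns} study price informativeness with large investors of different sizes. The optimization against a residual supply curve, and the statistic $\zeta_i$ below with its bound of one half, are due to Kyle. Treating different kinds of conduct as different perceived price impacts follows Bizzarri.

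In the third line, \citet{lop} prove existence and uniqueness of the linear equilibrium of the one-period model of \citet{kyle85} under general Gaussian information. \citet{mt} remove the restriction to linear strategies for a single insider. In those models traders are risk neutral and cannot condition on the price, so the inference problem studied here does not arise.

Section \ref{sec:simple} presents an example with two traders, and Section \ref{sec:model} the model. Section \ref{sec:solution} derives the equilibrium conditions and solves the price-taking market. Section \ref{sec:power} treats market power, and Section \ref{sec:conclusion} concludes. Proofs are collected in the Appendix.

\section{A simple example}
\label{sec:simple}

Two price-takers with risk aversions $\rho_1,\rho_2>0$ observe signals $s_i=v+\epsilon_i$ of the payoff $v$. The errors are independent, with precisions $\tau_i$, and noise demand $z$ has unit variance. Trader $i$ demands $b_i\tau_is_i-\gamma_ip$ at price $p$. From the price she recovers $b_j\tau_js_j+z$, where $j$ is her rival. Her first-order condition gives
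\[
b_i=\frac{1}{\rho_i+k_i},\qquad k_i=\frac{\tau_jb_j}{1+\tau_jb_j^2}.
\]
This response decreases in $b_j$ when $\tau_jb_j^2<1$ and increases when $\tau_jb_j^2>1$. So the two cross effects can have opposite signs. In logarithms, however,
\[
\left|\frac{\partial\ln b_i}{\partial\ln b_j}\right|
=\frac{k_i}{\rho_i+k_i}\cdot\frac{|1-\tau_jb_j^2|}{1+\tau_jb_j^2}<1,
\]
and the two equations cannot have two solutions.

This argument already fails with three traders. If trader 2 supplies nearly all the information that trader 1 extracts from the price, and trader 3 nearly all the noise, the elasticities of $k_1$ are close to $1$ and $-2$. With market power there is a further feedback, because $\rho_i$ is augmented by a price impact that depends on everybody's inference. The rest of the paper deals with these two difficulties.

\section{The model}
\label{sec:model}

\subsection{Setting}

\paragraph{Traders} There are $n$ traders and an asset with payoff $v\sim N(0,1/\tau_v)$, where $\tau_v>0$. Trader $i$ earns $(v-p)x$ from buying $x$ units at price $p$, and has constant absolute risk aversion $\rho_i\ge0$. Traders in a set $\cS$ are \emph{strategic}. The others form the set $\cC$ of \emph{price-takers}, and have $\rho_i>0$. Noise traders demand $z\sim N(0,1)$; the unit variance is a choice of units.

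\paragraph{Information} Trader $i$ observes a finite, possibly empty, vector of signals $s_i$. The vector $(v,s_1,\ldots,s_n)$ is centered Gaussian and independent of $z$. Let $H_i$ be the space of random variables spanned by the entries of $s_i$, and let $H=\sum_iH_i$. The only restriction is that no single trader knows the payoff: $v\notin H_i$.

\paragraph{Notation} For $A,B\in H+\RR z$, write
\[
e(A)=\tau_v\Cov(A,v),\qquad \ip AB=\Cov(A,B\mid v),\qquad |A|^2=\ip AA.
\]
Thus $A$ is $e(A)v$ plus an independent error of variance $|A|^2$. Since $v\notin H_i$, the form $\ip\cdot\cdot$ is positive definite on $H_i$. Let $\hat s_i\in H_i$ be defined by $\ip{\hat s_i}A=e(A)$ for all $A\in H_i$. The \emph{precision} of trader $i$ is $\tau_i=|\hat s_i|^2=e(\hat s_i)$. In Section \ref{sec:simple}, $\hat s_i=\tau_is_i$.

\subsection{The game}

\paragraph{Schedules and prices} A linear schedule is $x_i(p)=\mu_i+f_i-\gamma_ip$, with $\mu_i,\gamma_i\in\RR$ and $f_i\in H_i$. If $\sum_i\gamma_i\neq0$, the clearing condition $\sum_ix_i(p)+z=0$ gives
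\[
p=\lambda\Big(\sum_i\mu_i+Y\Big),\qquad \lambda=\frac1{\sum_i\gamma_i},\qquad Y=z+y,\qquad y=\sum_if_i.
\]
I call $Y$ the \emph{order flow}. If $\sum_{j\ne i}\gamma_j\neq0$, trader $i$ can buy $x$ units at the price $p_i^r+\lambda_ix$, where
\[
\lambda_i=\frac1{\sum_{j\ne i}\gamma_j},\qquad p_i^r=\lambda_i\Big(\sum_{j\neq i}\mu_j+Y-f_i\Big).
\]
This is her residual supply curve, and $\lambda_i$ is her \emph{price impact}.

\begin{defi}
A \emph{linear equilibrium} is a profile of linear schedules with $\sum_i\gamma_i\ne0$ such that, almost surely:
\begin{enumerate}
\item for $i\in\cC$, the realized trade maximizes the expected utility of $(v-p)x$ given $(s_i,p)$;
\item for $i\in\cS$, we have $\sum_{j\ne i}\gamma_j\ne0$, and the realized trade maximizes the expected utility of $(v-p_i^r-\lambda_ix)x$ given $(s_i,p_i^r)$.\footnote{This is Kyle's formulation of the best reply, and it rules out profitable deviations to nonlinear schedules too. If the other slopes summed to zero, trader $i$ could move the price at will without changing her trade, and would have no best reply.}
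\end{enumerate}
\end{defi}

\begin{example}[\textbf{Hellwig's market}]
Let $\cS=\emptyset$. The definition then describes the linear rational expectations equilibria. Indeed, any linear price function that clears the market must load on $z$, and the induced demands then have a nonzero aggregate slope. In \citet{hellwig}, signals are scalar and errors are independent.
\end{example}

\begin{example}[\textbf{Kyle's market}]
Let $\cC=\emptyset$ and let errors be independent. \citet{kyle89} has one class of identical informed traders and one class of identical uninformed traders.
\end{example}

\section{Solution: existence and uniqueness}
\label{sec:solution}

\subsection{Inference and price impact}

Fix $y\in H$ and $Y=z+y$. Let
\[
N=|Y|^2=1+|y|^2,\qquad \beta=e(Y),\qquad k=\beta/N.
\]
For $A,B\in H$, the following objects describe the information left after observing $Y$:
\[
(A,B)=\ip AB-\frac{\ip AY\ip BY}{N},\qquad \|A\|^2=(A,A),\qquad m(A)=e(A)-k\ip YA.
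\]
The form $(A,B)=\Cov(A,B\mid v,Y)$ is positive semidefinite. Both it and $m$ depend on $y$.

\begin{lemma}
\label{lem:inference}
For all $A\in H$,
\begin{equation}
(y,A)=\ip YA/N,\qquad \|y\|<1,\qquad m(y)=k,\qquad |A|^2\le N\|A\|^2.
\label{eq:basic}
\end{equation}
There is a unique $h_i=h_i(y)\in H_i$ with
\begin{equation}
(h_i,A)=m(A)\quad\text{for all }A\in H_i,
\label{eq:normal}
\end{equation}
and it is smooth in $y$. With $k_i=k-(y,h_i)$ and $T_i=\tau_v+e(h_i+k_iY)$,
\[
\EE[v\mid s_i,Y]=\frac{h_i+k_iY}{T_i},\qquad \Var(v\mid s_i,Y)=\frac1{T_i}.
\]
\end{lemma}

The first-order condition of trader $i$ is therefore
\begin{equation}
x_i=r_i(h_i+k_iY-T_ip),\qquad
\frac1{r_i}=\begin{cases}\rho_i&i\in\cC,\\ \rho_i+\lambda_iT_i&i\in\cS.\end{cases}
\label{eq:foc}
\end{equation}
Given the order flow, her trade depends on the single number $r_i$, her \emph{effective risk tolerance}. The order flow must in turn be the one that these trades generate:
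\begin{equation}
y=\sum_ir_ih_i(y).
\label{eq:flow}
\end{equation}
The next Lemma contains the adding-up identity.

\begin{lemma}
\label{lem:adding}
Let $y$ solve \eqref{eq:flow} for $r\in[0,\infty)^n$, and let $L_i=r_ik_i$. Then
\begin{equation}
\sum_ir_i\|h_i\|^2=k.
\label{eq:adding}
\end{equation}
Moreover, $L_i\ge-1/4$ for each $i$, and $\sum_iL_i\ge0$.
\end{lemma}

For a solution of \eqref{eq:flow} with $r\neq0$, we can thus define
\begin{equation}
\lambda=\frac{1+\sum_jL_j}{\sum_jr_jT_j}>0,\qquad \zeta_i=\frac{\lambda r_iT_i}{1+L_i}\ge0.
\label{eq:zeta}
\end{equation}
Note that $\zeta_i=0$ exactly when $r_i=0$. In equilibrium, $\zeta_i$ measures the weight of trader $i$'s valuation in the price.

\begin{lemma}
\label{lem:reduction}
Linear equilibria correspond one-to-one to pairs $(r,y)\in(0,\infty)^n\times H$ that satisfy \eqref{eq:flow} and
\begin{equation}
\rho_ir_i=1\quad(i\in\cC),\qquad\qquad
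\rho_ir_i+\frac{\zeta_i}{1-\zeta_i}=1\ \text{ and }\ \zeta_i\le\frac12\quad(i\in\cS).
\label{eq:conduct}
\end{equation}
The schedules are $\mu_i=0$, $f_i=r_ih_i$ and $\gamma_i=r_i(T_i-k_i/\lambda)$, with $\lambda$ as in \eqref{eq:zeta}.
\end{lemma}

The second-order condition of a risk-averse trader is compatible with a negative price impact. The proof shows that the bound on $L_i$ excludes such equilibria.

\subsection{Uniqueness Theorem}

The main step is to show that effective risk tolerances determine the order flow.

\begin{prop}
\label{prop:flow}
For every $r\in[0,\infty)^n$, Equation \eqref{eq:flow} has exactly one solution, and the solution is continuous in $r$.
\end{prop}

To see the mechanism, suppose that a small change $X$ in the order flow were self-confirming. Let $D$ be the sum of the squared responses of the traders, weighted by $r_i$. The direct effects have total size $D+k\|X\|^2$. They would have to be offset by the change in how traders filter their own errors out of the price. By \eqref{eq:adding}, that feedback is at most $\sqrt{kD}\,\|X\|$, which is at most half of the direct effects. So every solution is regular, and the number of solutions is the same as at $r=0$.

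For price-takers, \eqref{eq:conduct} fixes $r_i=1/\rho_i$. Lemma \ref{lem:reduction} and Proposition \ref{prop:flow} then give the first result.

\begin{theorem}
\label{thm:hellwig}
If all traders are price-takers, there is exactly one linear equilibrium.
\end{theorem}

The same proof covers information groups, as in \citet{lou}. Replace each trader $i$ by a positive mass of price-takers with risk aversion $\rho_i$. Each member observes a group signal vector plus an independent Gaussian error vector. The errors are identically distributed within the group and average to zero, and no member knows $v$.

\begin{cor}
\label{cor:groups}
The economy with information groups has exactly one rational expectations equilibrium whose price is affine in the group signals and in $z$.
\end{cor}

\section{The role of market power}
\label{sec:power}

\subsection{General information}

With strategic traders, $r$ is endogenous. Proposition \ref{prop:flow} makes \eqref{eq:conduct} a continuous system in $r$ alone, which is enough to settle existence.

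\begin{theorem}
\label{thm:existence}
Suppose $\rho_i>0$ for all $i$. A linear equilibrium exists if and only if $\cC\neq\emptyset$ or $n\ge3$.
\end{theorem}

The threshold has a simple explanation. If a market of strategic traders came close to shutting down, each $\zeta_i$ would approach one half, while their sum would approach one. This is impossible with three or more traders.

\subsection{Independent errors}

I now adopt Kyle's assumption on information, and allow strategic traders to be risk neutral.

\begin{description}
\item[Assumption 1] The signals $s_1,\ldots,s_n$ are independent conditional on $v$, and $\tau_j>0$ for some $j$.
\end{description}

For a vector $a\in(0,1)^n$, let $c_i=1-a_i$ and define
\begin{gather*}
\pi=\sum_j\tau_ja_j,\qquad w_i=\frac{\tau_ia_i}{\pi},\qquad \omega_i=a_iw_i,\qquad \omega_0=1-\sum_{j=1}^n\omega_j=\sum_jw_jc_j,\\
q_i=\frac{a_i(1-\omega_i)}{c_i},\qquad Q=\sum_jq_j,\qquad u=\frac{Q}{Q+\omega_0},\qquad \Psi_i=a_i+\frac{w_ic_i^2}{1-\omega_i},\qquad \varepsilon=\frac{\tau_v}\pi.
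\end{gather*}
In equilibrium, $\pi$ is the precision of the price as a signal of $v$, and $a_i$ is the fraction of $\tau_i$ that it incorporates. The shares of trader $i$ in the information and in the noise of the price are $w_i$ and $\omega_i$.

\begin{lemma}
\label{lem:shares}
Under Assumption 1, let $y$ solve \eqref{eq:flow} for $r\in(0,\infty)^n$. Put $b_i=r_i/(1+L_i)$ and $a_i=kb_i$. Then $a\in(0,1)^n$, $r_ih_i=b_i\hat s_i$, $\pi=\beta^2/N$, $L_i=q_i-\omega_i$, and
\begin{equation}
k^2=\sum_j\tau_ja_jc_j,\qquad r_i=\frac{q_i}{k},\qquad \zeta_i=\frac{\varepsilon a_i+\Psi_i}{1+\varepsilon u}.
\label{eq:shares}
\end{equation}
In particular, $a$ determines $(r,y)$.
\end{lemma}

Now change variables to $\theta_i=\ln(a_i/c_i)$. The formulas \eqref{eq:shares} define $r_i$ and $\zeta_i$ as smooth functions of $\theta$ on all of $\RR^n$. Since $\Psi_i\ge a_i$ and $u<1$, we always have $\zeta_i>a_i$. The following Lemma is the counterpart of Bizzarri's diagonal dominance.

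\begin{lemma}
\label{lem:dominance}
Let $\theta\in\RR^n$, and let $\delta\in\RR^n$ satisfy $\delta_i=1\ge|\delta_j|$ for all $j$. Denote by a dot the derivative at $\theta$ in the direction $\delta$. Then:
\begin{enumerate}
\item $\dot r_i/r_i\ge7/64$;
\item if $\zeta_i\le1/2$, then $\dot\zeta_i>0$.
\end{enumerate}
\end{lemma}

In words, the trader whose log-odds rise the most needs a higher effective risk tolerance, and she also gains weight in the price. Condition \eqref{eq:conduct} does not allow both.

To state the result, let $\psi(\zeta)=\zeta/(1-\min\{\zeta,1/2\})$, a strictly increasing function with $\psi(1/2)=1$. Define $\Phi_i=\rho_ir_i-1$ for $i\in\cC$, and $\Phi_i=\rho_ir_i+\psi(\zeta_i)-1$ for $i\in\cS$. Then \eqref{eq:conduct} is equivalent to $\Phi=0$.

\begin{theorem}
\label{thm:kyle}
Suppose Assumption 1 holds.
\begin{enumerate}
\item If $\cC\ne\emptyset$ or $n\ge3$, there is exactly one linear equilibrium. Otherwise there is none.
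\item When the equilibrium exists, every solution of $d\theta/dt=-\Phi(\theta)$ converges to its vector of log-odds.
\end{enumerate}
\end{theorem}

Part 2 gives a way to compute the equilibrium from any starting point. Part 1 has consequences even for Kyle's original market.

\begin{cor}
\label{cor:symmetric}
Under Assumption 1, traders with the same precision, risk aversion and conduct have the same $b_i$ and $\gamma_i$ in equilibrium. In particular, the market of \citet{kyle89} has no asymmetric linear equilibrium. Moreover, $\pi<\sum_{i\in\cC}\tau_i+\frac12\sum_{i\in\cS}\tau_i$.
\end{cor}

Indeed, exchanging two such traders leaves the system $\Phi=0$ unchanged, and the proof of Theorem \ref{thm:kyle} shows that it has one solution. The inequality follows from $a_i<1$, together with $a_i<\zeta_i\le1/2$ for $i\in\cS$. It is the heterogeneous version of Kyle's observation that prices reveal at most half of the precision of strategic traders.

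\section{Conclusion}
\label{sec:conclusion}

Heterogeneity alone does not create multiple linear equilibria in the markets of Hellwig and Kyle. Among linear equilibria, price informativeness and liquidity are therefore well-defined functions of the distribution of information, risk tolerance and market power. For price-takers this is true under any correlation of the signals. Uniqueness with both market power and correlated errors, and uniqueness with several assets, are not settled here.

\appendix
\section*{Appendix}

\section{Proofs of Section \ref{sec:solution}}

\subsection{Proof of Lemma \ref{lem:inference}}

For $A\in H$ we have $\ip YA=\ip yA$, and $\ip Yy=N-1$. Hence $(y,A)=\ip YA/N$, $\|y\|^2=(N-1)/N$, and $m(y)=\beta-k(N-1)=k$. By Cauchy--Schwarz, $\ip YA^2\le(N-1)|A|^2$, so $\|A\|^2\ge|A|^2/N$. This proves \eqref{eq:basic}. It also shows that $(\cdot,\cdot)$ is positive definite on $H_i$, so \eqref{eq:normal} has a unique solution, smooth in $y$.

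Let $g=h_i+k_iY$. Then $\ip gY=N(y,h_i)+k_iN=\beta$. For $A\in H_i$,
\[
\ip gA=(h_i,A)+\big((y,h_i)+k_i\big)\ip YA=m(A)+k\ip YA=e(A).
\]
So $\ip gA=e(A)$ on $H_i+\RR Y$, and $T_i=\tau_v+|g|^2>0$. For $A$ in this space,
\[
\Cov(g,A)=\ip gA+e(g)e(A)/\tau_v=T_i\Cov(v,A).
\]
Thus the conditional mean of $v$ is $g/T_i$. The conditional variance is $1/\tau_v-e(g)/(\tau_vT_i)=1/T_i$. \qed

\subsection{Proof of Lemma \ref{lem:adding}}

By \eqref{eq:normal} and \eqref{eq:basic}, $\sum_ir_i\|h_i\|^2=\sum_ir_im(h_i)=m(y)=k$. In particular $k\ge0$ and $r_i\|h_i\|\le\sqrt{r_ik}$. Since $\|y\|<1$,
\[
L_i=r_ik-r_i(y,h_i)\ge r_ik-\sqrt{r_ik}\ge-\tfrac14.
\]
Let $R=\sum_ir_i$. By Cauchy--Schwarz, $\|y\|^2=\sum_ir_i(y,h_i)\le\|y\|\sqrt{Rk}$. Hence $\sum_iL_i=Rk-\|y\|^2\ge0$. \qed

\subsection{Proof of Lemma \ref{lem:reduction}}

Take a linear equilibrium. Each trader conditions on information equivalent to $(s_i,Y)$. A strategic trader maximizes the certainty equivalent
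\[
x\big(\EE[v\mid s_i,Y]-p_i^r-\lambda_ix\big)-\frac{\rho_ix^2}{2T_i}.
\]
A maximum requires $\rho_i+2\lambda_iT_i\ge0$. Together with $\rho_i\geq 0$, this gives
\begin{equation}
\rho_i+\lambda_iT_i\ge|\lambda_i|T_i>0.
\label{eq:soc}
\end{equation}
So the first-order condition takes the form \eqref{eq:foc} with $r_i>0$. The same is true for price-takers.

Taking expectations in \eqref{eq:foc} and summing gives $\EE p=0$. Then $\EE x_i=0$, so $\mu_i=0$ and $p=\lambda Y$. Since $Y\notin H_i$, we can match coefficients in \eqref{eq:foc}:
\[
f_i=r_ih_i,\qquad t_i:=\lambda\gamma_i=\lambda r_iT_i-L_i.
\]
The first equation gives \eqref{eq:flow}. Since $\sum_it_i=1$, the second shows that $\lambda$ is given by \eqref{eq:zeta}, so $\lambda>0$.

For $i\in\cS$ we have $t_i\neq1$ and $\lambda_i=\lambda/(1-t_i)$. If $t_i>1$, then \eqref{eq:soc} gives $t_i-1\ge\lambda r_iT_i=t_i+L_i$, which contradicts $L_i\ge-1/4$. Hence
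\begin{equation}
1-t_i=(1+L_i)(1-\zeta_i)>0,\qquad r_i\lambda_iT_i=\frac{\zeta_i}{1-\zeta_i}.
\label{eq:impact}
\end{equation}
The definition of $r_i$ now gives the equation in \eqref{eq:conduct}. Since $\zeta_i<1$, that equation forces $\zeta_i\le1/2$.

Conversely, take $(r,y)$ as in the Lemma and the stated schedules. Their slopes sum to $1/\lambda$, the price is $\lambda Y$, and the trades are $r_i(h_i+k_iY-T_ip)$. For $i\in\cS$, \eqref{eq:impact} holds, so $\lambda_i>0$. Every objective is thus strictly concave, and \eqref{eq:conduct} says that $r_i$ has the value required in \eqref{eq:foc}. So the profile is an equilibrium, and the two constructions are inverse to each other. \qed

\subsection{Proof of Proposition \ref{prop:flow}}

\paragraph{Every solution is regular}
Let $y$ solve \eqref{eq:flow}. Denote by a dot the derivative with respect to $y$ in a direction $X\in H$. I show that $X=\sum_ir_i\dot h_i$ implies $X=0$.

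For fixed $A,B\in H$, differentiate the definitions of $(A,B)$ and $m(A)$, using $\dot N=2\ip XY$, $\dot\beta=e(X)$ and \eqref{eq:basic}. The two derivatives are, respectively,
\[
-(A,X)(y,B)-(y,A)(X,B)\qquad\text{and}\qquad -m(X)(y,A)-k(X,A).
\]
So differentiating \eqref{eq:normal} gives, for all $A\in H_i$,
\[
(\dot h_i,A)=(h_i,X)(y,A)+(y,h_i)(X,A)-m(X)(y,A)-k(X,A).
\]
Set $A=\dot h_i$, multiply by $r_i$ and sum. By \eqref{eq:normal}, $m(X)=\sum_ir_im(\dot h_i)=\sum_ir_i(h_i,\dot h_i)$. With $D=\sum_ir_i\|\dot h_i\|^2$, we obtain
\begin{equation}
D+k\|X\|^2=\sum_ir_i(Wh_i,\dot h_i),\qquad Wh:=(h,X)y+(y,h)X-(y,X)h.
\label{eq:energy}
\end{equation}
Expanding the square,
\begin{align*}
\|Wh\|^2&=(h,X)^2\|y\|^2+(y,h)^2\|X\|^2+(y,X)^2\|h\|^2-2(h,X)(y,h)(y,X)\\
&=\|h\|^2\|X\|^2\|y\|^2-\det\Gamma,
\end{align*}
where $\Gamma$ is the Gram matrix of $h,X,y$ under $(\cdot,\cdot)$. Since $\det\Gamma\ge0$ and $\|y\|<1$, we have $\|Wh\|\le\|X\|\|h\|$. Then \eqref{eq:energy}, Cauchy--Schwarz and \eqref{eq:adding} give
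\[
D+k\|X\|^2\le\|X\|\sqrt{kD}\le\tfrac12\big(D+k\|X\|^2\big).
\]
As $k\ge0$, it follows that $D=0$. The form $(\cdot,\cdot)$ is positive definite on $H_i$, so $r_i\dot h_i=0$ for every $i$, and $X=0$.

\paragraph{Solutions are bounded}
By \eqref{eq:basic} and \eqref{eq:adding}, $\sum_ir_i|h_i|^2\le Nk=\beta$. Since $e(h_i)\le\sqrt{\tau_i}\,|h_i|$,
\[
\beta=\sum_ir_ie(h_i)\le\Big(\sum_ir_i\tau_i\Big)^{1/2}\beta^{1/2}.
\]
Hence $\beta\le\sum_jr_j\tau_j$, and $|r_ih_i|^2\le r_i\sum_jr_j\tau_j$. Because $|\cdot|$ is a norm on each $H_i$, the solutions stay in a compact subset of $H$ when $r$ is bounded.

\paragraph{Counting}
The last step is the usual count of regular solutions. For given $r$, the solution set is compact and consists of isolated points, so it is finite. By the implicit function theorem, each solution continues uniquely and continuously to nearby $r$. By compactness, nearby $r\in[0,\infty)^n$ have no other solutions. So the number of solutions is locally constant on the connected set $[0,\infty)^n$. At $r=0$ the only solution is $y=0$. \qed

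\subsection{Proof of Corollary \ref{cor:groups}}

Choose one member of each group, with signal space $H_i$. Enlarge $H$ to the span of the group signals and of these members' errors; Lemma \ref{lem:inference} is unaffected. Let $P:H\to H$ delete the individual errors, and let $r_i$ be the mass of group $i$ divided by $\rho_i$.

A clearing price must load on $z$, so it is a constant plus $\lambda(z+y)$, with $\lambda\ne0$ and $y\in PH$. By \eqref{eq:foc}, it clears the market if and only if the constant is zero and
\[
y=P\sum_ir_ih_i(y),\qquad \lambda\sum_ir_iT_i=1+\sum_iL_i.
\]
For $y,C\in PH$, the functionals $e$, $m$ and $(C,\cdot)$ take the same value at $A$ and at $PA$. The identities in the proofs of Lemma \ref{lem:adding} and Proposition \ref{prop:flow} use $y=\sum_ir_ih_i$ and $X=\sum_ir_i\dot h_i$ only through these functionals, with $C=y$ or $C=X$. So both proofs apply with $y,X\in PH$. They give a unique $y$, and then a unique $\lambda$, which is positive. \qed

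\section{Proofs of Section \ref{sec:power}}

\subsection{Proof of Theorem \ref{thm:existence}}

By Proposition \ref{prop:flow}, $k$, $\beta$, $k_i$ and $T_i$ are continuous functions of $r\in[0,\infty)^n$. So are $\lambda$ and $\zeta_i$, for $r\ne0$. By \eqref{eq:zeta},
\begin{equation}
\sum_i\zeta_i(1+L_i)=1+\sum_iL_i.
\label{eq:sumzeta}
\end{equation}

\paragraph{Necessity}
Let $\cC=\emptyset$ and $n\le2$. In equilibrium $\zeta_i<1/2$, because $\rho_ir_i>0$. So the left-hand side of \eqref{eq:sumzeta} is smaller than $1+\frac12\sum_iL_i$. This contradicts $\sum_iL_i\ge0$.

\paragraph{Existence with a price-taker}
Fix $r_i=1/\rho_i$ for $i\in\cC$, so that $r\neq0$. The map
\[
(r_i)_{i\in\cS}\longmapsto\big(\max\{0,1-\psi(\zeta_i)\}/\rho_i\big)_{i\in\cS}
\]
is continuous from $\prod_{i\in\cS}[0,1/\rho_i]$ to itself. By Brouwer's theorem it has a fixed point. There $r_i>0$, since $r_i=0$ would give $\zeta_i=0$ and an image of $1/\rho_i$. So \eqref{eq:conduct} holds.

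\paragraph{Existence without price-takers}
Let $\cC=\emptyset$ and $n\ge3$. Add an uninformed price-taker, labeled $0$, and let her risk tolerance $r_0$ go to zero. The previous step gives equilibria with $r_i\le1/\rho_i$. The following Lemma then completes the proof.

\begin{lemma}
\label{lem:limit}
Consider a market with $\cC\ne\emptyset$ or $n\ge3$. Take a sequence of markets that differ from it only in the risk aversions of strategic traders, which converge to $\rho_i\ge0$, and possibly in an additional uninformed price-taker with $r_0\to0$. If these markets have equilibria with $(r_1,\ldots,r_n)$ bounded, the original market has a linear equilibrium.
\end{lemma}

\begin{proof}
Pass to a subsequence along which $(r_1,\ldots,r_n)\to r^*$. Trader $0$ does not enter \eqref{eq:flow}. She has $k_0=k$ and $T_0=\tau_v+k\beta$, so her terms in \eqref{eq:zeta} vanish in the limit.

Suppose $r^*=0$. Then $\cC=\emptyset$, every $L_i$ tends to zero, and \eqref{eq:conduct} gives $\zeta_i\to1/2$ for $i=1,\ldots,n$. By \eqref{eq:sumzeta}, $n/2\le1$, a contradiction.

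So $r^*\ne0$, and \eqref{eq:conduct} holds at $r^*$ by continuity. It forces $r_i^*>0$ for each $i$, because $r_i^*=0$ implies $\zeta_i=0$. Lemma \ref{lem:reduction} gives the equilibrium.
\end{proof}

\subsection{Proof of Lemma \ref{lem:shares}}

Under Assumption 1 the spaces $H_i$ are orthogonal under $\ip\cdot\cdot$. So $\ip YA=r_i\ip{h_i}A$ for $A\in H_i$. The identity $\ip{h_i+k_iY}A=e(A)$, from the proof of Lemma \ref{lem:inference}, becomes $(1+L_i)h_i=\hat s_i$. Hence $r_ih_i=b_i\hat s_i$, and $b_i>0$ by Lemma \ref{lem:adding}.

It follows that $\beta=\sum_j\tau_jb_j>0$ and $N=1+\sum_j\tau_jb_j^2$. Therefore $k>0$, and
\[
\pi=k\beta=\beta^2/N,\qquad w_i=\tau_ib_i/\beta,\qquad \omega_i=\tau_ib_i^2/N<1,\qquad \omega_0=1/N.
\]
This gives $k^2=\pi\omega_0=\sum_j\tau_ja_jc_j$. Next, $L_i=r_ik-\ip Y{r_ih_i}/N=r_ik-\omega_i$. So $a_i=r_ik/(1-\omega_i+r_ik)$ lies in $(0,1)$, and solving for $r_ik$ gives $r_ik=q_i$.

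Finally, $e(h_i)=\beta w_i/r_i$ and $k_i=k-\omega_i/r_i$, so that
\[
T_i=\tau_v+\pi+\frac{\pi w_ic_i}{q_i},\qquad a_iT_i=\tau_va_i+\pi\Psi_i.
\]
Thus $\sum_jq_jT_j=\tau_vQ+\pi(Q+\omega_0)$, while $1+\sum_jL_j=Q+\omega_0$. By \eqref{eq:zeta}, $\lambda=k/(\pi+\tau_vu)$. Then $\zeta_i=\lambda b_iT_i=a_iT_i/(\pi+\tau_vu)$, which is the formula in \eqref{eq:shares}. \qed

\subsection{Proof of Lemma \ref{lem:dominance}}

I drop the subscript $i$ from $a,c,w,\omega,\Psi,\zeta$. Sums run over $j=1,\ldots,n$. Let
\[
\eta=\frac{1-w}{1-\omega},\qquad\text{so that}\qquad 1-w\le\eta\le1,\qquad 1-\eta=\frac{wc}{1-\omega},\qquad \Psi=1-c\eta.
\]
For every $j$ we have $\omega_0\le1-\omega_j$ and $q_j\ge a_j\ge\omega_j$. Put $\alpha_j=\dot a_j/a_j=c_j\delta_j$ and $\bar\alpha=\sum_jw_j\alpha_j$. Then
\[
\dot\pi=\pi\bar\alpha,\qquad \dot w_j=w_j(\alpha_j-\bar\alpha),\qquad \dot\omega_j=\omega_j(2\alpha_j-\bar\alpha),\qquad \dot q_j=q_j\delta_j-\frac{a_j}{c_j}\dot\omega_j.
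\]

\paragraph{Part 1}
Let $\nu_j=w_jc_j/\omega_0$; these weights sum to one. By \eqref{eq:shares}, $\dot k/k=\sum_j\nu_j(c_j-\frac12)\delta_j$. With $\xi=\omega/(1-\omega)$,
\[
\frac{\dot r_i}{r_i}=1-\xi c(2-w)-\nu_i\big(c-\tfrac12\big)+\sum_{j\ne i}\nu_j\big(\xi\omega_0+\tfrac12-c_j\big)\delta_j.
\]
Since $0\le\xi\omega_0\le\omega<1$, we have $|\xi\omega_0+\frac12-c_j|\le\frac12+\xi\omega_0a_j$. So the last sum is, in absolute value, at most
\[
\frac{1-\nu_i}2+\xi\sum_{j\ne i}w_jc_ja_j\le\frac{1-\nu_i}2+\frac{\xi(1-w)}4\le\frac{1-\nu_i}2+\frac\eta4,
\]
where I used $\xi(1-w)=\omega\eta$. Therefore
\[
\frac{\dot r_i}{r_i}\ge\frac12+\nu_ia-\xi c(2-w)-\frac\eta4.
\]
Now $\nu_ia=\omega c/\omega_0\ge\xi c$, and $\xi c(1-w)=a(1-\eta)(1-w)\le\eta(1-\eta)$. Hence
\[
\frac{\dot r_i}{r_i}\ge\frac12-\eta\Big(\frac54-\eta\Big)\ge\frac12-\frac{25}{64}=\frac7{64}.
\]

\paragraph{Part 2: a bound on $\dot u$}
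I first prove that
\begin{equation}
\frac{\dot u}u\le1-\frac9{16}u.
\label{eq:ubound}
\end{equation}
Define
\[
F_j=a_j\Big(1-\frac{a_j\omega_0}{c_jQ}\Big),\qquad \bar F=\sum_jw_jF_j.
\]
Using $\delta_j\le1$ and $\dot\omega_0=-\sum_j\dot\omega_j$,
\begin{equation}
\frac{\dot u}{u(1-u)}=\frac{\dot Q}Q-\frac{\dot\omega_0}{\omega_0}\le1+\frac E{\omega_0},
\qquad E:=\sum_jw_jF_j(2\alpha_j-\bar\alpha).
\label{eq:E}
\end{equation}
Rearranging, $E=\sum_jw_j\alpha_j(2F_j-\bar F)\le\sum_jw_jc_j|2F_j-\bar F|$.

We have $F_j\ge0$, because $a_j\omega_0/c_j\le q_j\le Q$. We also have $F_j\le1-c_j$. The inequality $x-x^2/K\le K/4$, with $K=c_jQ/\omega_0$, gives $F_j\le c_jQ/(4\omega_0)$. Combining the two upper bounds, and then using $Q\ge1-\omega_0$,
\[
F_j\le\frac Q{Q+4\omega_0}\le F^*:=\frac Q{1+3\omega_0}.
\]
This yields two estimates of $E$. First, $|2F_j-\bar F|\le2F^*$, so $E\le2\omega_0F^*$. Second, let $x_j=F_j/F^*\in[0,1]$ and $\bar x=\bar F/F^*$. By convexity, $|2x_j-\bar x|\le x_j(2-\bar x)+(1-x_j)\bar x$. Averaging with weights $w_j$ gives $E\le\bar x(3-2\bar x)F^*\le\frac98F^*$. Thus
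\[
E\le\frac{\min\{2\omega_0,9/8\}}{1+3\omega_0}\,Q\le\frac{18}{43}Q<\frac7{16}Q,
\]
since the fraction is largest at $\omega_0=9/16$. Substituting in \eqref{eq:E} and using $(1-u)Q/\omega_0=u$ gives \eqref{eq:ubound}.

\paragraph{Part 2: the sign of $\dot\zeta$}
By \eqref{eq:shares},
\begin{equation}
\varepsilon u(\zeta-\chi)=\Psi-\zeta,\qquad\text{where }\chi:=a/u.
\label{eq:chi}
\end{equation}
As a function of $(a,w)$, $\Psi$ has partial derivatives $\eta^2$ and $c^2/(1-\omega)^2$. Differentiate $(1+\varepsilon u)\zeta=\varepsilon a+\Psi$, using $\dot\varepsilon=-\varepsilon\bar\alpha$, $\alpha_i=c$ and \eqref{eq:chi}:
\[
(1+\varepsilon u)\dot\zeta=ac\eta^2+\Big[\frac{wc^2}{(1-\omega)^2}+\zeta-\Psi\Big](c-\bar\alpha)+\zeta\varepsilon u\Big(c-\frac{\dot u}u\Big).
\]
By the definition of $\Psi$, the term in square brackets is at least $\zeta-a>0$. Moreover, $\bar\alpha\le wc+(1-w)$, so $c-\bar\alpha\ge-a(1-w)$. Insert this bound and \eqref{eq:ubound}, and note that $(1-w)wc^2/(1-\omega)^2=c\eta(1-\eta)$. We get
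\begin{equation}
\frac{(1+\varepsilon u)\dot\zeta}a\ge c\eta(2\eta-1)+(\Psi-\zeta)(1-w)+J,\qquad J:=\varepsilon u\,\zeta\Big(\frac9{16\chi}-1\Big).
\label{eq:J}
\end{equation}
Now assume $\zeta\le1/2$. There are two cases.

\emph{Case $\Psi\le\zeta$.} Since $\frac9{16\chi}+\chi\ge\frac32$ and $\zeta\le\frac12$,
\[
J\ge\varepsilon u\,\zeta\big(\tfrac12-\chi\big)\ge\tfrac12\varepsilon u(\zeta-\chi)=\tfrac12(\Psi-\zeta).
\]
Let $d=c\eta-\frac12=\frac12-\Psi$, so that $d\ge\zeta-\Psi\ge0$. Then $\eta\ge\frac12$, and so $(1-w)+\frac12\le2\eta$. Also, $c\eta(2\eta-1)=\eta(2d+a)$. The right-hand side of \eqref{eq:J} is therefore at least $\eta(2d+a)-2\eta d=\eta a>0$.

\emph{Case $\Psi>\zeta$.} By \eqref{eq:chi}, $\chi<\zeta$. Since $\zeta<9/16$,
\[
J>\varepsilon u\,\frac\zeta\chi(\zeta-\chi)>\Psi-\zeta>0.
\]
The second term in \eqref{eq:J} is nonnegative. If $\eta\ge\frac12$, so is the first. If $\eta<\frac12$, then
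\[
J>\Psi-\zeta\ge\tfrac12-c\eta\ge\tfrac12-\eta\ge c\eta(1-2\eta).
\]
Either way, the right-hand side of \eqref{eq:J} is positive. \qed

\subsection{Proof of Theorem \ref{thm:kyle}}

\paragraph{Uniqueness}
By Lemmas \ref{lem:reduction} and \ref{lem:shares}, distinct linear equilibria give distinct zeros of $\Phi$. Let $\Phi(\theta^*)=0$, let $\theta\ne\theta^*$, and let $i$ maximize $|\theta_j-\theta_j^*|$. It is enough to prove that
\begin{equation}
(\theta_i-\theta_i^*)\,\Phi_i(\theta)>0.
\label{eq:sign}
\end{equation}
Consider $r_i$ and $\zeta_i$ along the segment $\theta^*+t(\theta-\theta^*)$, for $t\in[0,1]$. If $i\in\cS$, then $\zeta_i(0)\le1/2$.

Suppose $\theta_i>\theta_i^*$. By Lemma \ref{lem:dominance}, $r_i$ is strictly increasing in $t$. If $i\in\cS$, we also have $\zeta_i(1)>\zeta_i(0)$. Otherwise $\zeta_i$ would attain its minimum at some $t>0$, with value at most $1/2$ and a nonpositive derivative, contrary to the Lemma. So $\Phi_i(\theta)>0$.

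Suppose $\theta_i<\theta_i^*$. Applying the Lemma to the opposite direction, $r_i$ is strictly decreasing, and $\zeta_i$ has a negative derivative wherever $\zeta_i\le1/2$. If $i\in\cS$, then $\zeta_i$ starts in that region, so it stays there and is strictly decreasing. So $\Phi_i(\theta)<0$. This proves \eqref{eq:sign}.

\paragraph{Existence}
Let $\cC\ne\emptyset$ or $n\ge3$. Add $1/\ell$ to the risk aversion of each strategic trader. Theorem \ref{thm:existence} gives an equilibrium for each $\ell$. By Lemma \ref{lem:limit}, it suffices to show that $r$ stays bounded as $\ell\to\infty$.

By Lemma \ref{lem:shares}, $r_j\le b_j/c_j$ for all $j$, and $k=\sum_j\tau_jb_jc_j$. Suppose $r_i\to\infty$ along a subsequence. Then $i\in\cS$, so $a_i<1/2$, which gives $r_i\le2b_i$ and $r_i\le1/k$. Hence $b_i\to\infty$ and $k\to0$.

Choose $j$ with $\tau_j>0$. Eventually $c_j\ge1/2$: this always holds if $j\in\cS$, while $a_j\le q_j=k/\rho_j\to0$ if $j\in\cC$. So $k\ge\tau_jb_j/2$, and both $b_j$ and $r_j$ tend to zero. By \eqref{eq:conduct}, $j\in\cS$ and $\zeta_j\to1/2$.

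No trader knows more than all signals together, so every posterior precision lies between $\tau_v$ and $\tau_v+\tau_1+\cdots+\tau_n$. Hence $\zeta_j/\zeta_i=b_jT_j/(b_iT_i)\to0$. Since $\zeta_i\le1/2$, this is a contradiction.

\paragraph{Nonexistence}
Let $\cC=\emptyset$ and $n\le2$. In equilibrium, \eqref{eq:sumzeta} and $\zeta_i\le1/2$ give $\sum_iL_i\le n-2$. By Lemma \ref{lem:shares}, $L_i=q_i-\omega_i\ge a_i(1-w_i)$. So the sum is nonnegative if $n=1$ and positive if $n=2$, a contradiction in both cases.

\paragraph{Convergence}
The map $\Phi$ is locally Lipschitz. Let $V(\theta)=\max_j|\theta_j-\theta_j^*|$. Along a solution of the differential equation, the right derivative of $V$ at $\theta\neq\theta^*$ is the largest value of $-\operatorname{sign}(\theta_i-\theta_i^*)\Phi_i(\theta)$ over the maximizing indices $i$. By \eqref{eq:sign} it is negative, so solutions are bounded and exist for all $t\ge0$. This derivative is upper semicontinuous in $\theta$, so it is bounded away from zero on each compact set $\{V_1\le V\le V_2\}$ with $V_1>0$. Hence $V\to0$. \qed

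\end{document}
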